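\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\tilde X}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}
\title{Vanishing and Torelli theorems for \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety which is finite over a negatively
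curved K\"ahler manifold, or over a quotient of a bounded domain, with residually
finite monodromy, has \'etale covers satisfying the infinitesimal Torelli theorem.
In negative curvature this rests on a vanishing theorem for a parabolic line
bundle. For families of such varieties, it answers Viehweg's question on the
semipositivity of the logarithmic cotangent bundle of the base.
\end{abstract}
\maketitle

\section*{Introduction}

Suppose that $f:\X\to U$ is a smooth projective family of complex varieties, whose
base is the complement of a simple normal crossing divisor $S$ in a smooth
projective variety $Y$. The cohomology of the fibres gives a parabolic Higgs bundle
on $(Y,S)$. Arapura, Hao and Li \cite{ahl} proved a Kodaira vanishing theorem for
such bundles, and derived from it a semipositivity theorem in the line of Fujita,
Kawamata, Zuo and Brunebarbe. Semipositivity constrains the base to the extent that
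the Higgs field detects tangent vectors. When it detects all of them,
$\Omega_Y^1(\log S)$ is weakly positive \cite{zuo}. Viehweg \cite{viehweg2} asked
whether this sheaf is weakly positive over $U$ for every effectively parametrized
family of canonically polarized manifolds. In this generality it is known that a
symmetric power has a big subsheaf \cite{vz}, and that the determinant is big
\cite{cp}.

The missing input is the {\em infinitesimal Torelli theorem} for a fibre $X$, that
is, the injectivity of
\begin{equation}\label{eq:torelli}
H^1(X,T_X)\to\bigoplus_{p+q=\dim X}\Hom(H^{p,q}(X),H^{p-1,q+1}(X)).
\end{equation}
It holds for sufficiently ample hypersurfaces \cite{green}, for abelian covers with
sufficiently ample building data \cite{pardini}, and for certain varieties with
globally generated cotangent bundle \cite{rz}. It fails for hyperelliptic curves of
genus at least $3$, and along whole components of the moduli space of surfaces of
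general type \cite{bc}.

Our main result (theorem \ref{thm:main}) says that for a large class of varieties
the failure disappears on an \'etale cover. Let $X$ be a smooth projective variety
with a finite map to $\Gamma\backslash M$, where $M$ is a complete simply connected
K\"ahler manifold of pinched negative curvature or a bounded domain, and the
monodromy group $\Gamma$ is discrete and residually finite. Then {\em all
sufficiently deep Galois \'etale covers of $X$ defined by $\Gamma$ satisfy the
infinitesimal Torelli theorem.} The map may be arbitrarily ramified, and its image
may be singular and of any codimension. No divisor is assumed to be sufficiently
ample. In theorem \ref{thm:semipos} we deduce a positive answer to Viehweg's
question for families of such varieties, in every dimension. A single fibre of this
kind already gives weak positivity over a dense open set. We do not settle the
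question for arbitrary fibres.

Here is an outline of the proof. If the theorem fails, a limit argument gives a
nonzero Kodaira-Spencer class $v$, with unitary coefficients, which kills the $L^2$
cohomology of the $\Gamma$-cover $\tX$. Then $v\ctr s$ has a canonical primitive
$\xi_s$ for each $L^2$ holomorphic form $s$ of top degree. If the vector field
$\xi_s/s$ does not depend on $s$, it descends to $X$ and trivializes $v$. In
negative curvature we prove this independence on $W=(\tX\times\tX)/\Gamma$. This
space contains the diagonal, together with other compact subvarieties caused by
ramification. On a blow up we construct a positive parabolic line bundle whose
weight is slightly above $1$ along the diagonal and slightly below $1$ along the
other components. The vanishing theorem for this bundle gives what we need. For a
bounded domain, bounded holomorphic functions localize $\xi$ to those subvarieties,
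and an argument of Bogomolov removes all but the diagonal.

Several of the tools are borrowed. Vanishing along the diagonal is used for Torelli
problems by Green \cite{green}, and coverings which contain a compact subvariety are
used by Nori and by Napier and Ramachandran \cite{nr}. The choice of weights is a
form of Kawamata's tie breaking. The passage to finite covers follows Kazhdan and
L\"uck \cite{luck}, as in Yeung's work \cite{yeung} on canonical embeddings in
towers.

\section{Admissible varieties}

Throughout, $X$ is a smooth connected complex projective variety of dimension
$n\ge1$.

\begin{df}\label{df:adm}
We call $X$ admissible if there are a connected Galois covering $\tX\to X$ with
residually finite group $\Gamma$, a properly discontinuous holomorphic action of
$\Gamma$ on a manifold $M$, and an equivariant holomorphic map $\Phi:\tX\to M$ with
finite fibres, such that one of the following holds.
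\begin{enumerate}
\item[A.] $M$ is a complete simply connected K\"ahler manifold whose sectional
curvature is bounded and at most $-1$, and $\Gamma$ acts by isometries.
\item[B.] $M$ is a bounded domain in $\C^N$.
\end{enumerate}
\end{df}

Since $X$ is compact, $\Phi$ is proper, and hence finite. We write $\omega_M$ for
the K\"ahler form of $M$, which is the Euclidean one in case B. Fix any decreasing
sequence of finite index normal subgroups $\Gamma_k\subset\Gamma$ with trivial
intersection, and put $X_k=\Gamma_k\backslash\tX$.

\begin{ex}
A projective manifold with residually finite fundamental group and a K\"ahler
metric of negative sectional curvature is admissible. So is a compact locally
symmetric variety of noncompact type, such as a product of curves of genus at least
$2$. So is the base of a complete family of curves or polarized abelian varieties
with finite period map. In the last two cases $\Gamma$ is finitely generated and
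linear, hence residually finite.
\end{ex}

\begin{ex}
A smooth projective variety with a finite map to an admissible variety is
admissible. Thus the class is closed under taking smooth subvarieties and smooth
branched covers.
\end{ex}

Let $\HH$ be the space of square integrable holomorphic $n$-forms on $\tX$.

\begin{lemma}\label{lemma:jets}
\begin{enumerate}
\item In case A there is a smooth function $u$ on $X$ such that
$\omega=\Phi^*\omega_M+\ddb u$ is a K\"ahler form.
\item In both cases, jets of any order at the points of a fibre $\Phi^{-1}(a)$ are
simultaneously realized by an element of $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $z$ on disjoint neighbourhoods of the points of $\Phi^{-1}(a)$.
Let $\chi$ be the pullback of a cutoff function on $M$, equal to $1$ near $a$, such
that $\chi$ is supported in these charts. Put $u_a=\chi^2|z|^2$. The Cauchy-Schwarz
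inequality gives
$$\ddb u_a\ge \tfrac12\chi^2\,\ddb|z|^2-C\,\Phi^*\omega_M.$$
For (1), add up the $\Gamma$-translates of finitely many $u_a$ and multiply by a
small constant.

For (2), let $\tau$ be the pullback of $\tanh^2(d(\cdot,a)/2)$ in case A, and of
$|\cdot-a|^2$ in case B. On $M$ these functions are bounded and strictly
plurisubharmonic, and have plurisubharmonic logarithms \cite{gw}. For large $C'$,
the function $\varphi=m\log\tau+C'\tau+u_a$ is plurisubharmonic, bounded above, and
strictly plurisubharmonic near the fibre. Represent the jets by a smooth form
$\sigma$ which has small support and is holomorphic near the fibre. The $L^2$
estimate on complete K\"ahler manifolds \cite[VIII.6]{demailly} gives $\eta$ with
$\db\eta=\db\sigma$ and $\int|\eta|^2e^{-\varphi}<\infty$. For $m$ large, the form
$\sigma-\eta\in\HH$ has the given jets.
\end{proof}

We give $X$ the metric $\omega$ in case A, and any K\"ahler metric in case B.

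\section{Review of $L^2$ Hodge theory}

Let $\HH^{p,q}$ be the space of $L^2$ harmonic $(p,q)$-forms on $\tX$, so that
$\HH=\HH^{n,0}$. Let $P$ be the projection onto harmonic forms. Since $\tX$ is
complete, a $\db$-closed $L^2$ form killed by $P$ is an $L^2$ limit of forms
$\db\eta$, with $\eta$ smooth and compactly supported.

In case A the form $\omega_M$ has a bounded primitive, and therefore so does
$\omega$ on $\tX$. Thus the following applies \cite[0.1.B, 1.4.A]{gromov}.

\begin{thm}[Gromov]\label{thm:gromov}
In case A, $\HH^{p,q}=0$ for $p+q\ne n$, and the nonzero spectrum of the Laplacian
of $\tX$ is bounded away from $0$.
\end{thm}

So in case A the Green operator $G$ is bounded, and $K=\db^*G$ satisfies
$\db K+K\db=1-P$.

\begin{lemma}\label{lemma:decay}
In case A, for small $\epsilon>0$ the operators $P$ and $K$ are bounded on
$L^2(\tX,e^{\epsilon d(\cdot,y)})$, uniformly in $y\in\tX$.
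\end{lemma}

\begin{proof}
This is the Combes-Thomas argument. Let $D=\db+\db^*$. If $\rho$ is bounded and
$1$-Lipschitz, then $e^{\epsilon\rho/2}De^{-\epsilon\rho/2}-D$ has norm at most
$C\epsilon$. Hence the conjugated resolvents are uniformly bounded on a small circle
about $0$. Both $P$ and $D^{-1}(1-P)$ are contour integrals of the resolvent over
this circle, and $K$ is the component of bidegree $(0,-1)$ of the latter. Take
$\rho=\min(d(\cdot,y),R)$ and let $R\to\infty$.
\end{proof}

Let $P_k$ be the harmonic projection on $X_k$. Choose fundamental domains $B_k$ for
$\Gamma_k$ which eventually contain any compact subset of $\tX$. A compactly
supported form on $\tX$ can then be viewed as a form on $X_k$ for large $k$.

\begin{lemma}[Kazhdan, L\"uck]\label{lemma:approx}
If $\alpha$ is a compactly supported smooth form of degree $n$, then
$\|P_k\alpha-P\alpha\|_{L^2(B_k)}\to0$.
\end{lemma}

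\begin{proof}
Pull back the kernels of the $P_k$ in degree $n$ to $\tX\times\tX$. They are
invariant under the diagonal action of $\Gamma$, and by elliptic estimates they are
uniformly bounded with all derivatives. Any limit is the kernel of an operator $P'$
with harmonic values and $0\le P'\le1$. Therefore $P'\le P$. L\"uck's theorem
\cite{luck} says that
$$\int_X\tr P_k(x,x)=\frac{b_n(X_k)}{[\Gamma:\Gamma_k]}\longrightarrow
\int_X\tr P(x,x).$$
So the positive kernel $P-P'$ vanishes on the diagonal, and $P'=P$. It follows that
$P_k\alpha\to P\alpha$ locally uniformly. Also
$\|P_k\alpha\|^2=\langle P_k\alpha,\alpha\rangle\to\|P\alpha\|^2$, and these two
facts give the lemma.
\end{proof}

We will need coefficients in a unitary representation $\KK$ of $\Gamma$ on a Hilbert
space, possibly of infinite dimension. We also view $\KK$ as a flat bundle, so that
forms on $X$ with values in $\KK$ are invariant $\KK$-valued forms on $\tX$. The
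operators above act on $\KK$-valued forms componentwise. If $v$ is a $\db$-closed
$(0,1)$-form on $X$ with values in $T_X\otimes\KK$, then the contraction
$s\mapsto v\ctr s$ has bidegree $(-1,1)$, commutes with $\db$, and is bounded on
$L^2$.

\begin{df}
We say that $v$ kills $\HH^{p,q}$ if $P(v\ctr s)=0$ for all $s\in\HH^{p,q}$.
\end{df}

\begin{prop}\label{prop:limit}
Let $J$ be a set of pairs $(p,q)$ with $p+q=n$. Suppose that for infinitely many $k$,
a nonzero class in $H^1(X_k,T_{X_k})$ acts by zero on $H^{p,q}(X_k)$ for all
$(p,q)\in J$. Then there are a unitary representation $\KK$ and a nonzero harmonic
$(0,1)$-form $v$ on $X$ with values in $T_X\otimes\KK$, which kills $\HH^{p,q}$ for
all $(p,q)\in J$.
\end{prop}

\begin{proof}
Let $v_k'$ be the harmonic representative of the class. Put $G_k=\Gamma/\Gamma_k$
and $\KK_k=\ell^2(G_k)$. Then $v_k=\sum_{g\in G_k}g_*v_k'\otimes\delta_g$ is a
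harmonic form on $X$ with values in $T_X\otimes\KK_k$. Scale it to have $L^2$ norm
$1$. Summing the interior elliptic estimates over the components, we see that $v_k$
and each of its derivatives are bounded independently of $k$. Let $\KK$ be a
nonprincipal ultraproduct of the $\KK_k$, and put $v(x)=(v_k(x))_k$. By Taylor's
formula $v$ is smooth, and its derivatives are given by those of the $v_k$. So $v$
is harmonic and has norm $1$.

Let $\alpha,\beta$ be compactly supported forms of types $(p,q)\in J$ and
$(p-1,q+1)$. Every component of $v_k\ctr P_k\alpha$ is $\db$-exact on $X_k$, so
$$\int_{B_k}\langle v_k\ctr P_k\alpha,P_k\beta\rangle=0\in\KK_k.$$
By lemma \ref{lemma:approx}, the norm of
$\int_{\tX}\langle v_k\ctr P\alpha,P\beta\rangle$ tends to zero. These integrands are
equicontinuous and dominated by $C|P\alpha||P\beta|$. Hence
$\int_{\tX}\langle v\ctr P\alpha,P\beta\rangle=0$. The forms $P\alpha$ and $P\beta$
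are dense in the corresponding harmonic spaces.
\end{proof}

The next lemma is our means of showing that such a $v$ cannot exist.

\begin{lemma}\label{lemma:criterion}
Let $v$ be a harmonic $(0,1)$-form on $X$ with values in $T_X\otimes\KK$. Suppose
that $s\mapsto\xi_s$ is an equivariant map from $\HH$ to smooth $\KK$-valued
$(n-1,0)$-forms on $\tX$, such that $\db\xi_s=v\ctr s$ and
\begin{equation}\label{eq:sym}
t\otimes\xi_s=s\otimes\xi_t\qquad\text{for all }s,t\in\HH.
\end{equation}
Then $v=0$.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:jets}, $\HH$ has no base points. So there is a unique smooth
section $w$ of $T_{\tX}\otimes\KK$ with $\xi_s=w\ctr s$ for all $s$. It is invariant
by uniqueness, and $\db w=v$. A harmonic form on $X$ which is exact is zero.
\end{proof}

\section{Vanishing theorem}\label{sect:van}

In this section and the next we are in case A. Let $W=(\tX\times\tX)/\Gamma$, for the
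diagonal action. This is a noncompact covering of $X\times X$, and it contains a
compact diagonal $\Delta\cong X$. Let $\Omega$ be the product K\"ahler form on $W$,
and $\Omega_M$ the pullback of the product form on $M\times M$. With
$u_W=u(x)+u(y)$ we have $\Omega=\Omega_M+\ddb u_W$. The function
$$r(x,y)=d_M(\Phi(x),\Phi(y))$$
is proper on $W$. Let $\mathfrak b\subset\OO_W$ be the ideal generated by the
equations of the diagonal of $M\times M$. Its zero set $\Xi=\{r=0\}$ is compact,
contains $\Delta$, and is finite over $X$ by the first projection.

There is a dense Zariski open set $X^\circ\subset X$ over which the subspace defined
by $\mathfrak b$ is \'etale. Choose a projective modification $\mu:W'\to W$, which is
an isomorphism away from $\Xi$ and is the blow up of $\Xi$ over $X^\circ$, such that
$W'$ is smooth, $F=\mu^{-1}(\Xi)=\bigcup F_i$ has simple normal crossings, and
$$\mathfrak b\,\OO_{W'}=\OO(-\textstyle\sum f_iF_i),\qquad
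I_\Delta\OO_{W'}=\OO(-\sum e_iF_i).$$
Then $f_i\ge1$ and $f_i\ge e_i\ge0$. We write $z_i$ for a local equation of $F_i$.

\begin{lemma}\label{lemma:hess}
Off the diagonal of $M\times M$, the distance function $r$ is plurisubharmonic and
$\log r$ is strictly plurisubharmonic. Where $r\ge1$, the form $\ddb r$ lies between
two positive multiples of the product K\"ahler form.
\end{lemma}

\begin{proof}
Let $\xi=(\xi_1,\xi_2)$ be a tangent vector at a pair of distinct points. Let $T$ be
the unit tangent of the geodesic joining them, and $Z$ the normal part of the Jacobi
field with end values $\xi_1,\xi_2$. Using parallel transport, put
$\zeta=\xi_2-\xi_1$. Then $dr(\xi)=\langle\zeta,T\rangle$, and the second variation
formula gives
\begin{equation}\label{eq:hess}
\nabla^2r(\xi,\xi)\ge\int_0^r(|Z'|^2+|Z|^2)
\ge\frac{|\zeta|^2-\langle\zeta,T\rangle^2}{r}+\int_0^r|Z|^2.
\end{equation}
Up to a constant factor, the Levi form is the sum of the Hessians on $\xi$ and $J\xi$.
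For $\log r$, this sum is at least
$$\frac{2}{r^2}\bigl(|\zeta|^2-\langle\zeta,T\rangle^2-\langle J\zeta,T\rangle^2\bigr)
\ge0$$
plus the terms $r^{-1}\int|Z|^2$ for $\xi$ and $J\xi$. If $\xi\ne0$ these two terms
do not both vanish, since $|\xi_j^\perp|^2+|(J\xi_j)^\perp|^2\ge|\xi_j|^2$. For
$r\ge1$ the middle term of \eqref{eq:hess} is at least
$c(|\xi_1^\perp|^2+|\xi_2^\perp|^2)$, which gives the lower bound on $\ddb r$. The
upper bound follows from the index lemma, applied to fields supported within distance
$1/2$ of the ends, since the curvature is bounded.
\end{proof}

The next proposition says that a parabolic line bundle $\OO(-\sum a_iF_i)$ on
$(W',F)$ is positive, for weights lying in a prescribed range.

\begin{prop}\label{prop:weight}
Let $\epsilon>0$. There are real numbers $a_i$ with
\begin{equation}\label{eq:weights}
e_i<a_i<e_i+f_i
\end{equation}
and a smooth function $\psi$ on $W-\Xi$, such that $\omega'=\ddb\psi$ is a complete
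K\"ahler form with the following properties.
\begin{enumerate}
\item Near $F$, the form $\omega'$ is of Poincar\'e type, and
$\psi=\sum a_i\log|z_i|^2+O(\sum\log|\log|z_i||)$.
\item Outside a neighbourhood of $\Xi$, the form $\omega'$ is quasi-isometric to
$\Omega$, and $\psi-3\log r^2-\epsilon r$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
We first work near $\Xi$. Blow up the diagonal of $M\times M$. The conormal bundle of
the exceptional divisor has an invariant metric of positive curvature, because $M$
has negative bisectional curvature. Extend it to an invariant metric on the ideal
sheaf of the divisor, and multiply by $e^{-Cr^2}$. Along the divisor, $\ddb r^2$ is
semipositive, and its kernel is the tangent space of the divisor. So for large $C$
the curvature is positive near the points lying over $\Phi(\tX)$, a set which is
compact modulo $\Gamma$. Pull this metric back, and add a small multiple of $u_W$ to
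its weight. We obtain a function $\ell$ on a punctured neighbourhood of $F$, such
that $\ell-\sum f_i\log|z_i|^2$ is smooth and $\ddb\ell\ge c\,\Omega$ for some $c>0$.

Relative ampleness gives two more functions. From the blow up of $\Delta$ we get
$\ell_\Delta$, with $\ell_\Delta-\sum e_i\log|z_i|^2$ smooth and
$\ddb\ell_\Delta\ge-C\Omega$. From a $\mu$-ample divisor $-\sum m_iF_i$ with all
$m_i>0$ we get $\ell'$, with $\ell'-\sum m_i\log|z_i|^2$ smooth and
$\ddb\ell'+C\Omega$ extending to a K\"ahler form near $F$. Let $\sigma_i$ be the
canonical section of $\OO(F_i)$, with a metric in which it is small. Put
$$\psi_0=(1-\delta)\ell+\delta\ell_\Delta+\delta'\ell'
-\delta''\sum\log(-\log|\sigma_i|^2),\qquad 1\gg\delta\gg\delta'\gg\delta''>0.$$
The first three terms contribute a K\"ahler form near $F$, so $\ddb\psi_0$ is of
Poincar\'e type. The numbers $a_i=(1-\delta)f_i+\delta e_i+\delta'm_i$ satisfy
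\eqref{eq:weights}.

Now let $\psi_1=3\log r^2+\epsilon r$. Choose $r_1>0$ so that the above holds on
$\{0<r<2r_1\}$. Subtract a constant from $\psi_0$ so that $\psi_0<\psi_1-3$ near
$\{r=r_1\}$. We have $a_i<2f_i$ and $\log r^2=\sum f_i\log|z_i|^2+O(1)$. Hence
$\psi_0>\psi_1+3$ on $\{0<r<2r_0\}$ for some $r_0>0$. By lemma \ref{lemma:hess} and
the properness of $r$, we have $c'\Omega_M\le\ddb\psi_1\le C'\Omega_M$ on
$\{r\ge r_0\}$. Choose $0<\kappa<c'$ with $|\kappa u_W|<1$. Then
$\ddb(\psi_1+\kappa u_W)$ is quasi-isometric to $\Omega$ on that set. Let $\psi$ be a
regularized maximum of $\psi_0$ and $\psi_1+\kappa u_W$ for $r\le r_1$, and
$\psi_1+\kappa u_W$ for $r\ge r_1$. Properties (1) and (2) hold, and they imply
completeness.
\end{proof}

\begin{thm}\label{thm:van}
Let $\KK$ be a unitary representation of $\Gamma$, and let $p+q>2n$. Every
$\db$-closed $\KK$-valued $(p,q)$-form in $L^2(W-\Xi,\omega',e^{-\psi})$ is $\db$ of
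a form in that space.
\end{thm}

\begin{proof}
The flat bundle $\KK$ with the weight $e^{-\psi}$ has curvature $\omega'$. So the
Akizuki-Nakano identity gives
$$\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge(p+q-2n)\|\alpha\|^2$$
for compactly supported $\alpha$. Since $\omega'$ is complete, the theorem follows as
in \cite[VIII.3--4]{demailly}. The rank of $\KK$ plays no role in these arguments.
\end{proof}

\begin{cor}\label{cor:van}
Let $h$ and $g$ be smooth $\db$-closed $(0,n)$-forms on $W'$ with values in
$$\Omega_{W'}^{n-1}(\log F)(\textstyle\sum e_iF_i)\otimes\KK\quad\text{and}\quad
\Omega_{W'}^{n+1}(\log F)(-\sum(e_i+f_i)F_i)\otimes\KK^*$$
respectively. Suppose that $|g|^2$ and $e^{2\epsilon r}|h|^2$ are integrable on
$\{r\ge1\}$ with respect to $\Omega$, for some $\epsilon>0$. Then
$\int_{W-\Xi}h\wedge g=0$.
\end{cor}

\begin{proof}
In a Poincar\'e metric, logarithmic forms have logarithmic growth and a neighbourhood
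of $F$ has finite volume. By \eqref{eq:weights}, the functions
$|h|^2_{\omega'}e^{\psi}$ and $|g|^2_{\omega'}e^{-\psi}$ are bounded near $F$.
Together with proposition \ref{prop:weight}(2), this shows that
$h\in L^2(\omega',e^{\psi})$ and $g\in L^2(\omega',e^{-\psi})$. The form $g$ has
degree $2n+1$, so $g=\db\eta$ with $\eta\in L^2(\omega',e^{-\psi})$. By completeness,
$\eta$ is a limit in the graph norm of smooth forms $\eta_j$ with compact support in
$W-\Xi$. Hence $\int h\wedge g=\lim\int h\wedge\db\eta_j=0$.
\end{proof}

\section{Torelli theorem: negative curvature}

Let $D_0$ be the exceptional divisor of the blow up of $\Delta$. The following is a
standard form of the Bochner-Martinelli kernel.

\begin{lemma}\label{lemma:kernel}
There are compactly supported forms $b$ and $c$ on $W$, of types $(n,n-1)$ and
$(n,n)$, with $\db b=[\Delta]-c$ as currents. The form $c$ is smooth. On the blow up,
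$b$ is a smooth form with values in $\Omega^n(\log D_0)$.
\end{lemma}

\begin{proof}
Work first on $X\times X$, and let $c_0$ be a smooth form representing the class of
the diagonal. On the blow up this class lies in the image of the Gysin map from
$H^{n-1,n-1}(D_0)$. By the residue sequence, it vanishes in
$H^n(\Omega^n(\log D_0))$. So $c_0=-\db b_0$ off the diagonal, with $b_0$ as in the
statement. The current $\db b_0+c_0$ is obtained by integrating the residue of $b_0$
over the fibres of $D_0\to\Delta$. It is therefore a constant multiple of $[\Delta]$,
and the constant is $1$ by comparison of cohomology classes. Now multiply $b_0$ by a
cutoff function equal to $1$ near $\Delta$, supported in a neighbourhood which lifts
to $W$.
\end{proof}

\begin{prop}\label{prop:A}
In case A, let $v$ be a harmonic $(0,1)$-form on $X$ with values in $T_X\otimes\KK$
which kills $\HH^{p,q}$ for all $p+q=n$. Then $v=0$.
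\end{prop}

\begin{proof}
A current $k$ on $W$ lifts to $\tX\times\tX$, and acts on forms on $\tX$ by
$\alpha\mapsto p_{1*}(k\wedge p_2^*\alpha)$. We denote the kernel and the operator by
the same letter. The graded commutator $[\db,k]$ has kernel $\db k$. Thus
$[\db,b]=1-c$ and $[\db,c]=0$. Let $\iota$ be contraction with $v$. By the hypothesis
and theorem \ref{thm:gromov}, $P\iota P=0$. Put
$$h=\iota b+(\iota K+K\iota P)c.$$
Then
$$[\db,h]=\iota(1-c)+\iota(1-P)c+(1-P)\iota Pc=\iota.$$
The kernel of $\iota$ is supported on the diagonal. So $h$ is a $\KK$-valued current
of type $(n-1,n)$ on $W$, which is $\db$-closed off $\Delta$.

Let us check that $h$ is as in corollary \ref{cor:van}. A holomorphic vector field
lifts to a section of $T(-\log D_0)(D_0)$ on the blow up of $\Delta$. Hence $\iota b$
is a compactly supported smooth form with values in
$\Omega^{n-1}(\log D_0)(D_0)\otimes\KK$, and its pullback to $W'$ has the required
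poles. The rest of the kernel is obtained by applying $\iota K+K\iota P$ to the
compactly supported forms $c(\cdot,y)$. These depend smoothly on $y$, and the
operator is continuous on all Sobolev spaces, so this part is smooth on $W$. It has
the required decay by lemma \ref{lemma:decay}, since $r(x,y)\le C\,d(x,y)$.

For $s\in\HH$ put $\xi_s=h(s)$. For reasons of type $bs=0$ and $cs=s$, so that
$\xi_s=K\iota s$ and $\db\xi_s=v\ctr s$. It remains to prove \eqref{eq:sym}. Let
$O\subset\tX$ be a coordinate ball which embeds in $X^\circ$. Then $O\times\tX$ is an
open subset of $W$. On $O$ write $s=s_0\,dx$ and $t=t_0\,dx$. Let $\beta$ be a smooth
$\KK^*$-valued $(1,n)$-form with compact support in $O$, and put
$$g=\beta(x)\wedge\bigl(t_0(x)s(y)-s_0(x)t(y)\bigr).$$
This is a $\db$-closed $L^2$ form of type $(n+1,n)$ on $W$. Over $X^\circ$ the set
$\Xi$ is smooth of dimension $n$. So in adapted coordinates, each monomial of a
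holomorphic $(n+1)$-form contains the differential of an equation of $\Xi$. On the
blow up, this differential is a section of $\Omega^1(\log F)(-F)$. In addition, the
coefficients of $t_0(x)s(y)-s_0(x)t(y)$ lie in $I_\Delta$. Thus $g$ vanishes along
$F_i$ to order $e_i+f_i$ as a logarithmic form. Corollary \ref{cor:van} and Fubini's
theorem give
$$0=\int h\wedge g=\pm\int_O\beta\wedge(t_0\xi_s-s_0\xi_t).$$
As $\beta$ is arbitrary, \eqref{eq:sym} holds over $X^\circ$, and by continuity it
holds everywhere. Apply lemma \ref{lemma:criterion}.
\end{proof}

\section{Torelli theorem: general case}

We turn to case B, and write $\Phi=(\Phi_1,\ldots,\Phi_N)$. The previous argument is
not available. Already for a product of curves, $W-\Xi$ contains compact curves, and
so has no strictly plurisubharmonic function.

\begin{lemma}\label{lemma:hardy}
In case B, for each compact $B\subset\tX$ there is a constant $C$ such that
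$\|\eta\|_{L^2(B)}\le C\|\db\eta\|$ for all compactly supported smooth
$(n-1,0)$-forms $\eta$.
\end{lemma}

\begin{proof}
The $\partial$- and $\db$-Laplacians agree, so $\|\partial\eta\|\le\|\db\eta\|$.
Applying this also to $\Phi_j\eta$, we get
$$\|d\Phi_j\wedge\eta\|=\|\partial(\Phi_j\eta)-\Phi_j\partial\eta\|
\le2\sup|\Phi_j|\cdot\|\db\eta\|.$$
This proves the lemma if $\Phi$ is an immersion along $B$. Any point has a polydisc
neighbourhood $D\times D'$, with $D$ a disc, such that $\Phi$ is an immersion near
$\partial D\times\overline{D'}$. The Cauchy-Pompeiu formula on the discs bounds the
norm of $\eta$ on $D\times D'$ by its norm near $\partial D\times D'$ and the norm of
$\db\eta$.
\end{proof}

\begin{lemma}\label{lemma:bog}
In case B, let $V\to X$ be a generically finite surjection from a smooth projective
variety. Suppose that the subsheaf $L\subset\Omega_V^n$ generated by the forms
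$d\Phi_I=\bigwedge_{j\in I}d\Phi_j$, $|I|=n$, is invertible. Then
$H^0(V,\Omega_V^{n-1}\otimes L^{-1}\otimes\KK)=0$ for every unitary $\KK$.
\end{lemma}

\begin{proof}
We first show that $L$ is big, using the Carath\'eodory volume form as in
\cite{kikuta}. Let $e$ be a local generator of $L$. For a holomorphic map $H$ from $M$
to the unit ball of $\C^n$, write the pullback of $dH_1\wedge\ldots\wedge dH_n$ as
$j_He$. Put
$$\phi=\sup_H\bigl(\log|j_H|^2-(n+1)\log(1-|H|^2)\bigr).$$
The expression is unchanged by automorphisms of the ball. So near a given point we
may assume that all $H$ vanish at that point, and then they form a normal family. It
follows that $\phi$ is finite, continuous and plurisubharmonic. It is
$\Gamma$-invariant, so it defines a metric on $L$. Near a point where $\Phi$ is an
immersion on $V$, only maps with $|j_H|$ bounded below contribute to the supremum, and
for these the expression is uniformly strictly plurisubharmonic. Hence $L$ is nef and
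$L^n>0$.

Now we follow Bogomolov. After a generically finite base change, $L$ has sections
$t_0,\ldots,t_n$ whose ratios $t_j/t_0$ are algebraically independent. If $\nu$ is a
section as in the statement, then the $t_j\nu$ are holomorphic $(n-1)$-forms with
unitary coefficients. They are closed, because $\int|d(t_j\nu)|^2=0$ by Stokes'
theorem. So $d(t_j/t_0)\wedge t_0\nu=0$ for all $j$, and $\nu=0$.
\end{proof}

\begin{prop}\label{prop:B}
In case B, let $v$ be a harmonic $(0,1)$-form on $X$ with values in $T_X\otimes\KK$
which kills $\HH^{n,0}$. Then $v=0$.
\end{prop}

\begin{proof}
For $s\in\HH$ write $v\ctr s=\lim\db\eta_j$ with $\eta_j$ compactly supported. By
lemma \ref{lemma:hardy}, the $\eta_j$ converge locally in $L^2$ to a form $\xi_s$
which does not depend on the sequence. It satisfies $\db\xi_s=v\ctr s$, so it is
smooth. By uniqueness, $\xi$ is linear and equivariant, and
\begin{equation}\label{eq:linear}
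\xi_{\Phi_js}=\Phi_j\xi_s.
\end{equation}

We claim that $\xi$ is local on $M$. Let $a=\Phi(x)$. The manifold
$\tX-\Phi^{-1}(a)$ has a complete K\"ahler metric. Skoda's division theorem
\cite[VIII.9]{demailly} says that a holomorphic $n$-form $s$ on it with
$\int|s|^2|\Phi-a|^{-2(n+2)}<\infty$ can be written as $\sum(\Phi_j-a_j)s_j$, where
$\int|s_j|^2|\Phi-a|^{-2(n+1)}<\infty$. Since $\Phi$ is bounded and proper, any
$s\in\HH$ which vanishes to high order on $\Phi^{-1}(a)$ therefore lies in
$\sum(\Phi_j-a_j)\HH$. By lemma \ref{lemma:jets}, the same holds for any $s\in\HH$
with zero image in the fibre of the coherent sheaf $\Phi_*\Omega^n$ at $a$. In that
case $\xi_s(x)=0$ by \eqref{eq:linear}. The same lemma shows that $\HH$ generates
$\Phi_*\Omega^n$. Thus $\xi$ extends $\OO_M$-linearly to local sections of this sheaf.
If we solve $\db w=v$ near a fibre of $\Phi$, then $\xi'_s=\xi_s-w\ctr s$ is
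holomorphic, and $\xi'$ is again $\OO_M$-linear.

Over a general point of $\Phi(\tX)$, the map $\Phi$ is an unramified covering of its
image. There we have
$$\xi_s(x)=\sum_{\Phi(y)=\Phi(x)}\nu(x,y)s(y),\qquad
\nu(x,y):\Omega^n_y\to\Omega^{n-1}_x\otimes\KK.$$
By lemma \ref{lemma:criterion}, it suffices to show that $\nu(x,y)=0$ for $x\ne y$.
Let $V$ be a resolution of an $n$-dimensional component, other than the diagonal, of
the projective variety $(\tX\times_M\tX)/\Gamma$. We may assume that the sheaf $L$ of
lemma \ref{lemma:bog} is invertible. On a dense open subset of $V$, $\nu$ is a map
$L\to\Omega_V^{n-1}\otimes\KK$. By that lemma, we need only show that it extends
holomorphically to $V$.

Work near a point $(x_0,y_0)$, and fix $I$. In coordinates near $y_0$, write
$$\Phi_j(y')-\Phi_j(y)=\sum_lA_{jl}(y,y')(y_l'-y_l),\qquad j\in I.$$
Define an $n$-form $\sigma_y$ in the variable $y'$ to be $\det(A_{jl})\,dy'$ near
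$y_0$, and zero near the other points of the fibre through $y_0$. Then
$\sigma_y(y)=d\Phi_I(y)$, while $\sigma_y(y')=0$ whenever $y'\ne y$ and
$\Phi(y')=\Phi(y)$. So at general points $(x,y)$ of $V$,
$$\nu(x,y)\,d\Phi_I(y)=\xi'_{\sigma_y}(x).$$
By Nakayama's lemma for the finite map $\mathrm{id}\times\Phi$, we can write
$\sigma_y(y')=\sum_mc_m(y,\Phi(y'))s_m(y')$, with finitely many $s_m\in\HH$ and
holomorphic $c_m$. The right side of the last equation is then
$\sum_mc_m(y,\Phi(x))\xi'_{s_m}(x)$, which is holomorphic in $(x,y)$. The $d\Phi_I$
generate $L$, so $\nu$ extends.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:main}
Let $X$ be admissible. Then for all sufficiently large $k$, the map
$$H^1(X_k,T_{X_k})\to\bigoplus_{p+q=n}\Hom(H^{p,q}(X_k),H^{p-1,q+1}(X_k))$$
is injective. In case B, the component with $(p,q)=(n,0)$ is already injective.
\end{thm}

\begin{proof}
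Otherwise proposition \ref{prop:limit} gives a nonzero form $v$, in contradiction with
proposition \ref{prop:A} or proposition \ref{prop:B}.
\end{proof}

\begin{cor}\label{cor:main}
If $X$ is admissible, then $H^1(X,T_X)$ acts faithfully on $H^n(X',\C)$ for every
finite \'etale cover $X'$ which dominates a certain fixed one.
\end{cor}

\begin{proof}
Pullback along a finite \'etale cover is injective on cohomology, and commutes with
contraction.
\end{proof}

\begin{rmk}
Hyperelliptic curves show that the cover cannot be omitted. The proof gives no
explicit bound for $k$. We do not know whether the theorem holds for all K\"ahler
hyperbolic manifolds with residually finite fundamental group.
\end{rmk}

\section{Semipositivity}

Let $f:\X\to U=Y-S$ be as in the introduction, with connected fibres $X_u$ of
dimension $n$. A vector bundle $\mathcal F$ on $Y$ is {\em weakly positive over} a
dense open set $U'$ if, for every ample $H$ and every $a>0$, some
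$S^{ab}\mathcal F\otimes H^b$ with $b>0$ is generated by global sections over $U'$.
This holds if the pullback of $\mathcal F$ along a projective surjection $\tau$, finite
over $U'$, receives a map from a nef bundle which is surjective over $\tau^{-1}(U')$
\cite[\S2.3]{viehweg}.

We use the following form of the semipositivity theorem \cite{zuo,brun,ff}. Let
$(E,\theta)$ be the logarithmic Higgs bundle of a polarized variation of Hodge
structure with unipotent local monodromy. Then the dual of any subbundle of $E$ killed
by $\theta$ is nef.

\begin{thm}\label{thm:semipos}
Let $U_0$ be the set of points $u\in U$ where $X_u$ is admissible and the
Kodaira-Spencer map is injective, and suppose that it is not empty. There are a Zariski
open set $U'$ with $U_0\subseteq U'\subseteq U$, and a finite \'etale cover
$\mathcal W\to\X\times_U\X$, such that
\begin{enumerate}
\item the period map of $H^{2n}(\mathcal W_u)$ is an immersion on $U'$;
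\item $\Omega_Y^1(\log S)$ is weakly positive over $U'$.
\end{enumerate}
\end{thm}

\begin{proof}
An \'etale cover of one fibre need not extend to $\X$, which is why we pass to the
square. Let $N_d\subset\pi_1(X_u)$ be the intersection of all subgroups of index at
most $d$. It is characteristic and of finite index. Let $\mathcal W_d$ be the space of
paths lying in a fibre of $f$, where two paths are identified if they have the same
ends and differ by an element of $N_d$. By Ehresmann's theorem this is a finite
covering of $\X\times_U\X$, and so it is algebraic. Its fibre over $u$ is
$(X_u'\times X_u')/G$, where $X_u'\to X_u$ is the cover defined by $N_d$ and $G$ is its
Galois group.

Let $u\in U_0$ and $H=H^n(X_u',\C)$. For large $d$, corollary \ref{cor:main} shows that
each nonzero vector of $T_uU$ acts on $H$ by a nonzero operator $\vartheta$. By the
K\"unneth formula and Poincar\'e duality, $H^{2n}(\mathcal W_{d,u})$ contains
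$(H\otimes H)^G\cong\End_G(H)$, and the vector acts there by the commutator with
$\vartheta$. The commutator of $\vartheta$ with the operator defining the Hodge grading
is $\pm\vartheta$. So the period map of $\mathcal W_d$ is an immersion at $u$. The loci
where these period maps are immersions are Zariski open and increase with $d$, so they
stabilize. This proves (1).

For (2), choose a finite Kawamata cover $\tau:Y_1\to Y$ on which the variation has
unipotent local monodromy, and let $(E,\theta)$ be its Higgs bundle. The Higgs field on
$U$ pulls back to a map
$$\tau^*T_Y(-\log S)\to\End(E).$$
This is regular on all of $Y_1$, because $\tau$ is logarithmically \'etale at the
generic points of $\tau^{-1}(S)$. It is injective on fibres over $U'$. After blowing up
outside $\tau^{-1}(U')$, we may assume that the saturation $\mathcal G$ of its image is
a subbundle, and that the boundary still has simple normal crossings. Since
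$\theta\wedge\theta=0$, the Higgs field of $\End(E)$ kills $\mathcal G$. Hence
$\mathcal G^*$ is nef. The dual map $\mathcal G^*\to\tau^*\Omega_Y^1(\log S)$ is an
isomorphism over $U'$.
\end{proof}

\begin{cor}
If all fibres of $f$ are admissible and the Kodaira-Spencer map is everywhere injective,
then $\Omega_Y^1(\log S)$ is weakly positive over $U$.
\end{cor}

A general period domain is not covered by definition \ref{df:adm}. If the variation is
defined on the total space, one can use it as a coefficient system in place of the
covers, and the argument is then much easier.

\begin{prop}
Suppose that $\X$ carries a complex polarized variation of Hodge structure $\VV$, whose
period map has discrete fibres on the universal cover of some $X_u$. If the
Kodaira-Spencer map is injective at $u$, then $\Omega_Y^1(\log S)$ is weakly positive
over a dense open set.
\end{prop}

\begin{proof}
Replace $\VV$ by $\bigotimes_p\bigwedge^{\rank F^p}\VV$. Then its smallest Hodge bundle
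is a line bundle $L$. If $E'$ is the next Hodge bundle, the Higgs field gives a map
$\theta:T_\X\to\mathcal G=\Hom(L,E')$, with the same kernel as the differential of the
period map. The curvature of $L$ is $|\theta|^2$, so $L$ is ample on $X_u$ by Nakai's
criterion. The map $\theta$ is injective on the sheaf $T_{X_u}$. Let $\mathcal N$ be the
cokernel of $T_{X_u}\to\mathcal G|_{X_u}$. Applying $\theta$ to local lifts of a nonzero
vector $v\in T_uU$ gives a section $n_v$ of $\mathcal N$. It is nonzero, because its
coboundary is the Kodaira-Spencer class of $v$.

The Hodge bundles of the polarized variation $R^nf_*S^m\VV$ are the hypercohomology
groups of the graded pieces of the relative Higgs complex. At $u$, the first two are
$H^0(\Omega^n_{X_u}\otimes L^m)$ and $H^0(\Omega^n_{X_u}\otimes L^m\otimes\mathcal N)$.
The Higgs field between them is a connecting homomorphism, and in the direction $v$ it
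is multiplication by $\pm m\,n_v$. This is nonzero once $\Omega^n_{X_u}\otimes L^m$ is
globally generated. So $U$ carries a complex polarized variation with generically
immersive period map, and this implies weak positivity by \cite{zuo,brc}.
\end{proof}

\end{document}
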